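\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{JKO estimates without convexity: sharp hypercontractivity,\\ sharp smoothing, and Keller-Segel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Nelson-Gross theorem for the JKO scheme. On a general metric measure space, the logarithmic Sobolev inequality with constant $\lambda$ holds if and only if, for every $\tau>0$, a JKO step of length $\tau$ for the entropy satisfies $\|\rho\|_q\le\|\eta\|_p$ when $q-1=(1+2\lambda\tau+\lambda^2\tau^2/q)(p-1)$. This exponent is optimal for every $\tau$ and every number of steps. The proof uses no convexity. It rests on the observation that a normalized power of a JKO minimizer is again a JKO minimizer, for another time step and another datum. The same observation gives the $L^1$-$L^\infty$ smoothing effect with its best constant, at each step, for the heat and porous medium schemes in every dimension. It also gives a uniform bound $C(1+1/t)$ for the subcritical Keller-Segel scheme on planar domains which need not be convex.
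\end{abstract}

\section{A short introduction}

This paper is about the gain of integrability in the scheme of Jordan, Kinderlehrer and Otto \cite{JKO},
$$\rho_{n+1}\in\operatorname{argmin}_\rho\ \F(\rho)+\frac{W_2^2(\rho,\rho_n)}{2\tau},$$
when the energy $\F$ contains a diffusion term. In continuous time the question has a classical answer. The Fokker-Planck flow maps $L^p$ into $L^q$, with $q-1=e^{2\lambda t}(p-1)$ and norm one, exactly when its invariant measure satisfies a logarithmic Sobolev inequality \cite{Nel,Gro}. For the heat and porous medium equations, the best $L^1$-$L^\infty$ bound is attained by the solution starting from a Dirac mass \cite{Vaz}. We prove these statements for the scheme, with the exact constants at fixed $\tau$.

Our starting point is the work of Di Marino and Santambrogio \cite{DMS}, who propagate $L^p$ and Sobolev bounds along the scheme for Fokker-Planck and Keller-Segel equations. Their $L^p$ estimates come from the flow interchange technique of \cite{MMS}, which needs displacement convexity. Thus the domain must be convex, and so must $V$ if the norms are weighted by $e^{-V}$ \cite[Remark 3.5]{DMS}. They indicate hypercontractivity of the scheme as a direction worth pursuing \cite[Remark 4.4]{DMS}.

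Several related results have appeared since then. Monotonicity of the weighted norms, without any gain, can be derived from the $L^1$ contraction principle of \cite{JKT}. Elbar \cite{Elb} extended the Keller-Segel estimates. Lisini and Mainini \cite{LM} used the scheme to obtain the sharp rate of $L^\infty$ smoothing for aggregation-diffusion equations on $\R^d$. Discrete Li-Yau and Aronson-B\'enilan inequalities also yield $L^\infty$ bounds, on the torus for linear diffusion \cite{Lee} and on special domains in dimension at most two for nonlinear diffusion \cite{Cou}. Under a logarithmic Sobolev inequality, Zhu and Chen \cite{ZC} proved that one step contracts the \emph{entropy} by $(1+\lambda\tau)^{-2}$, extending a Euclidean argument of \cite{CCSW}. This contraction is revisited in the preprint \cite{Dual}, which analyzes variational schemes through hypercontractivity on the dual side. R\'enyi decay and hypercontractivity are known for the proximal sampler \cite{CCSW,KV}, which is a linear Markov chain. To our knowledge, the sharp $L^p$ estimates below are new for the JKO scheme.

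The method is the following. Let $\rho$ be the step of length $\tau$ from $\eta$ for the entropy, and let $T$ be the optimal map, so that $T=\mathrm{id}+\tau\nabla\log\rho$. If $\nu$ is proportional to $\rho^q$, this also reads $T=\mathrm{id}+(\tau/q)\nabla\log\nu$. Hence \emph{$\nu$ is the step of length $\tau/q$ from $T_\#\nu$}. Every lower bound for the energy lost in one step can be applied to this new pair, and becomes an estimate on $\|\rho\|_q$. Applying a functional inequality to $\rho^q$ is of course the idea of Gross (see also \cite{BGL,VW}). What is specific to the scheme is that the tilted pair solves it exactly, so that no discretization error appears.

Section 2 collects the facts about one step that we need. Section 3 contains the tilting lemma and the main result, Theorem \ref{gross}: the logarithmic Sobolev inequality is equivalent to
\begin{equation}\label{nelson}
\|\rho_{n+1}\|_q\le\|\rho_n\|_p\qquad\text{for}\qquad q-1=\Big(1+2\lambda\tau+\frac{\lambda^2\tau^2}{q}\Big)(p-1).
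\end{equation}
We show that this exponent is optimal, and deduce that all R\'enyi divergences decay at a rate independent of their order. Section 4 compares arbitrary iterates with discrete Gaussian and Barenblatt solutions (Theorems \ref{gauss} and \ref{baren}). The Gaussian comparison holds on every space with a Euclidean logarithmic Sobolev inequality. Section 5 treats drifts in the critical class $L^2_tL^\infty_x$ on Lipschitz domains, and then the Keller-Segel scheme (Theorem \ref{KS}). The constants of that section are not sharp, and the critical mass is not covered. We do not address pointwise-in-time bounds on gradients.

\section{Preliminaries on one step of the scheme}

Let $(X,\sd)$ be a complete separable metric space and $x_0\in X$. Let $\mu$ be a Borel measure with full support such that $\int e^{-\varepsilon\sd(x,x_0)^2}d\mu<\infty$ for every $\varepsilon>0$. The main example is the closure of an open subset of $\R^d$, with the Euclidean distance and $\mu=e^{-V}dx$. We identify absolutely continuous measures with their densities with respect to $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $p'=p/(p-1)$, and $\PP$ for the probabilities with finite second moment.

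The letter $\U$ stands for one of the energies
$$\Ent(\rho)=\int\rho\log\rho\,d\mu,\qquad \Ent_m(\rho)=\frac1{m-1}\int\rho^m\,d\mu\quad(m>1),$$
equal to $+\infty$ if $\rho\not\ll\mu$. The second is only used on $\R^d$. The \emph{pressure} of $\rho$ is $g=\log\rho$ in the first case and $g=\frac m{m-1}\rho^{m-1}$ in the second. For $\eta\in\PP$ we set
$$\Prox^\tau_\U(\eta)=\operatorname{argmin}_{\rho\in\PP}\ \U(\rho)+\frac{W_2^2(\rho,\eta)}{2\tau}.$$
The condition on $\mu$ gives $\Ent(\rho)\ge-\varepsilon\int\sd(x,x_0)^2d\rho-C_\varepsilon$. The direct method and strict convexity then show that the minimizer exists and is unique, and that it varies narrowly when $\eta$ varies in $W_2$.

This stability lets us assume $\eta$ bounded in the proofs. Indeed, bounded densities are dense in $\PP$, and $L^q$ norms are narrowly lower semicontinuous. If $\eta\in L^p$, the normalized truncations $\min\{\eta,j\}$ converge to $\eta$ both in $W_2$ and in $L^p$.

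We call $\rho\in\PP$ \emph{admissible} if its pressure $g$ is bounded above and Lipschitz on bounded sets. We then put
$$I(\rho)=\int|\nabla^-g|^2d\rho,\qquad|\nabla^-g|(x)=\limsup_{z\to x}\frac{(g(x)-g(z))_+}{\sd(x,z)}.$$
In the Euclidean setting $|\nabla^-g|=|\nabla g|$ a.e., and for $\Ent$ this is the usual Fisher information.

The next lemma is standard on compact domains \cite[Chapters 7 and 8]{San}. We include a proof because of the generality.

\begin{lemma}\label{opt}
For a function $g$ and a plan $\gamma$, consider the condition
\begin{equation}\label{cal}
g(x)+\frac{\sd(x,y)^2}{2\tau}\le g(z)+\frac{\sd(z,y)^2}{2\tau}\qquad\text{for $\gamma$-a.e. $(x,y)$ and all $z\in X$.}
\end{equation}
\begin{itemize}
\item[(a)] If $\rho=\Prox^\tau_\U(\eta)$ and $\gamma$ is an optimal plan from $\rho$ to $\eta$, a representative of the pressure of $\rho$ satisfies \eqref{cal}. Moreover $\|\rho\|_\infty\le\|\eta\|_\infty$.
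\item[(b)] If in addition $\rho$ is bounded, then it is admissible, its continuous pressure satisfies \eqref{cal}, and $I(\rho)\le W_2^2(\rho,\eta)/\tau^2$.
\item[(c)] Conversely, let $\gamma$ be a plan between $\rho,\eta\in\PP$. Suppose that a representative $g\le C(1+\sd(\cdot,x_0)^2)$ of the pressure of $\rho$ satisfies \eqref{cal}. Then $\rho=\Prox^\tau_\U(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $c=\sd^2/2\tau$.

(a) Let $A\subset X\times X$ be a bounded set with $\gamma(A)>0$, on which $\rho(x)$ stays away from $0$ and $\infty$. Let $B\subset X$ be a bounded set with $\mu(B)>0$, on which $\rho$ is bounded. Remove a small multiple of $\gamma|_A$ from $\gamma$, and put this mass back with the same $y$ and with $x$ distributed as $\mu|_B/\mu(B)$. The energy is convex along this perturbation and can be differentiated by monotone convergence. Since $A$ is arbitrary, minimality gives
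$$g(x)+c(x,y)\le\frac1{\mu(B)}\int_B\big(g(z)+c(z,y)\big)\,d\mu(z)\qquad\text{for $\gamma$-a.e. $(x,y)$}.$$
Use this for the countably many sets $B=\{g<r\}\cap D$, with $r$ rational and $D$ in a countable basis of balls. For $\gamma$-a.e. $(x,y)$ and every $z$ we obtain
$$g(x)+c(x,y)\le g_*(z)+c(z,y),\qquad g_*(z):=\lim_{\delta\to0}\essinf_{B(z,\delta)}g.$$
One always has $g_*\le g$ $\mu$-a.e., and the choice $z=x$ gives $g_*=g$ $\rho$-a.e. For $\Ent$, the inequality forces $g_*>-\infty$, so $\rho>0$ a.e. For $\Ent_m$, we have $0\le g_*\le g=0$ a.e. on $\{\rho=0\}$. In both cases $g_*$ is the required representative.

If $\eta$ is bounded, the choice $z=y$ in \eqref{cal} gives $\rho(x)\le\rho(y)$ for $\gamma$-a.e. $(x,y)$. The set $E=\{\rho>\|\eta\|_\infty\}$ therefore satisfies $\rho(E)\le\eta(E)\le\|\eta\|_\infty\mu(E)$, and so $\mu(E)=0$.

(b) Put $\hat g(y)=\inf_z[g_*(z)+c(z,y)]$ and $\tilde g(z)=\sup_y[\hat g(y)-c(z,y)]$. Then $\tilde g\le g_*$, with equality $\rho$-a.e., and $\tilde g$ satisfies \eqref{cal}. As $\hat g$ is bounded above, when $z$ ranges in a bounded set only a bounded set of points $y$ matters in the supremum. Thus $\tilde g$ is Lipschitz on bounded sets. It represents the pressure, after taking its positive part in the case of $\Ent_m$. Letting $z\to x$ in \eqref{cal} gives $|\nabla^-g|(x)\le\sd(x,y)/\tau$, and we integrate the square against $\gamma$.

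(c) Condition \eqref{cal} also bounds $g$ from below by a quadratic function, so all the following integrals are finite. With $\hat g(y)=\inf_z[g(z)+c(z,y)]$, every $\sigma\in\PP$ satisfies
$$\int g\,d\sigma+\frac{W_2^2(\sigma,\eta)}{2\tau}\ge\int\hat g\,d\eta=\int g\,d\rho+\int c\,d\gamma .$$
It remains to add the inequality $\U(\sigma)\ge\U(\rho)+\int g\,d(\sigma-\rho)$.
\end{proof}

We next turn a functional inequality into a bound on the energy lost in one step. This is a length estimate of Kurdyka-\L ojasiewicz type, in the spirit of \cite{BDLM}, proved along De Giorgi's interpolation \cite{AGS}. Its logarithmic Sobolev case is the contraction of \cite{ZC}.

\begin{lemma}\label{KL}
Let $\Gamma\ge0$ be continuous and nondecreasing, with $I(\sigma)\ge\Gamma(\U(\sigma))^2$ for every admissible $\sigma$. Let $\eta\in\PP$ be bounded and $\rho=\Prox_\U^\tau(\eta)$. If $\Gamma(\U(\rho))>0$, then
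$$\int_{\U(\rho)}^{\U(\eta)}\frac{dr}{\Gamma(r)}\ge\tau\,\Gamma(\U(\rho)).$$
\end{lemma}

\begin{proof}
For $0<s\le\tau$, let $e_s$ be the energy of $\Prox^s_\U(\eta)$ and $w_s$ its distance from $\eta$. Lemma \ref{opt} gives $w_s\ge s\Gamma(e_s)$. If $s<t$, comparing the two minimizers gives $w_s\le w_t$ and
$$e_s-e_t\ge\frac{w_t^2-w_s^2}{2t}\ge\frac{w_s}t(w_t-w_s)\ge\frac st\,\Gamma(e_s)(w_t-w_s).$$
Hence $\int_{e_t}^{e_s}dr/\Gamma\ge(s/t)(w_t-w_s)$. Moreover $e_s\le\U(\eta)$, and $w_s^2\le2s(\U(\eta)-e_\tau)\to0$ as $s\to0$. Summing along the times $\tau\kappa^j$, with $\kappa<1$, bounds the integral in the statement from below by $\kappa w_\tau\ge\kappa\tau\Gamma(e_\tau)$. Let $\kappa\to1$.
\end{proof}

\section{Tilted steps and $L^p$-$L^q$ estimates for Fokker-Planck equations}

Let $\gamma$ be a plan between two bounded densities $\rho,\eta\in\PP$, and let $q\ge1$. We define
\begin{equation}\label{tilt}
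Z=\int\rho^q\,d\mu,\qquad\gamma_q=\frac{\rho(x)^{q-1}}Z\,\gamma,\qquad\nu=\frac{\rho^q}Z,\qquad\tilde\nu=\text{the second marginal of }\gamma_q .
\end{equation}
The first marginal of $\gamma_q$ is $\nu$. Since $\nu\le C\rho$ and $\tilde\nu\le C\eta$, both are bounded densities in $\PP$, and their entropies are finite.

\begin{lemma}\label{key}
For all $p,q\in(1,\infty)$ we have $\Ent(\nu)=q^2\frac d{dq}\log\|\rho\|_q$ and
\begin{equation}\label{transfer}
\log\|\eta\|_p-\log\|\rho\|_q\ \ge\ \frac{\Ent(\tilde\nu)}{p'}-\frac{\Ent(\nu)}{q'}.
\end{equation}
If $\rho=\Prox^\tau_\Ent(\eta)$ and $\gamma$ is optimal, then
\begin{equation}\label{escort}
\nu=\Prox^{\tau/q}_\Ent(\tilde\nu).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Ent(\nu)=q\int\log\rho\,d\nu-q\log\|\rho\|_q$, which gives the first formula. Let $H(\cdot|\cdot)$ denote relative entropy. The same identity gives
$$H(\gamma_q|\gamma)=H(\nu|\rho)=\frac{\Ent(\nu)}{q'}-\log\|\rho\|_q .$$
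Relative entropy decreases under projections, so $H(\tilde\nu|\eta)\le H(\gamma_q|\gamma)$. By Jensen's inequality,
$$\log\|\eta\|_p\ge\int\log\eta\,d\tilde\nu-\frac{\Ent(\tilde\nu)}p=\frac{\Ent(\tilde\nu)}{p'}-H(\tilde\nu|\eta).$$
These three relations prove \eqref{transfer}.

For \eqref{escort}, multiply \eqref{cal} by $q$. Since $\log\nu=q\log\rho-\log Z$ and $\gamma_q\ll\gamma$, the pair $(\log\nu,\gamma_q)$ satisfies \eqref{cal} with step $\tau/q$. Lemma \ref{opt}(c) concludes.
\end{proof}

Inequality \eqref{transfer} is a form of the classical duality between norm inequalities and entropy inequalities, which goes back to \cite{AG}. The new ingredient is \eqref{escort}.

\begin{theorem}\label{gross}
Suppose $\mu\in\PP$ and let $\lambda>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $2\lambda\,\Ent(\rho)\le I(\rho)$ for every admissible $\rho$.
\item[(ii)] $\Ent(\Prox^\tau_\Ent\eta)\le(1+\lambda\tau)^{-2}\Ent(\eta)$ for every $\tau>0$ and every bounded $\eta\in\PP$.
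\item[(iii)] For every $\tau>0$, all $1<p<q<\infty$ related as in \eqref{nelson}, and every $\eta\in\PP\cap L^p$,
$$\|\Prox^\tau_\Ent\eta\|_q\le\|\eta\|_p .$$
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Lemma \ref{KL} with $\Gamma(r)=\sqrt{2\lambda r_+}$ gives $\sqrt{\Ent(\eta)}\ge(1+\lambda\tau)\sqrt{\Ent(\Prox^\tau_\Ent\eta)}$.

(ii)$\Rightarrow$(iii). We may assume $\eta$ bounded. The relation in \eqref{nelson} is equivalent to
\begin{equation}\label{conj}
p'=q'\Big(1+\frac{\lambda\tau}q\Big)^2 .
\end{equation}
By \eqref{escort} and (ii), $\Ent(\tilde\nu)\ge(1+\lambda\tau/q)^2\Ent(\nu)$. The right-hand side of \eqref{transfer} is therefore nonnegative.

(iii)$\Rightarrow$(ii). For a bounded density, $\log\|\rho\|_q=(q-1)\Ent(\rho)+o(q-1)$ as $q\to1$. Also $(p-1)/(q-1)\to(1+\lambda\tau)^{-2}$.

(ii)$\Rightarrow$(i). We follow the Hopf-Lax approach of \cite{BoGL}. Let first $\eta=e^g$ be a probability density with $g$ bounded and Lipschitz. The function
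$$\Phi(s)=\min_\sigma\ s\,\Ent(\sigma)+\tfrac12W_2^2(\sigma,\eta)$$
is concave, vanishes as $s\to0$, and has derivative $\Ent(\Prox^s_\Ent\eta)$ for a.e. $s$. Integrating (ii) gives $\Phi(\tau)\le\tau\Ent(\eta)/(1+\lambda\tau)$. On the other hand $\Ent(\sigma)\ge\int g\,d\sigma$, so $\Phi(\tau)\ge\tau\int Q_\tau g\,d\eta$, where $Q_\tau g(y)=\inf_x[g(x)+\sd(x,y)^2/2\tau]$. Consequently
$$\frac{\lambda\,\Ent(\eta)}{1+\lambda\tau}\le\int\frac{g-Q_\tau g}\tau\,d\eta .$$
The integrand is at most $\Lip(g)^2/2$, and its upper limit as $\tau\to0$ is at most $|\nabla^-g|^2/2$. This proves (i) for $\eta$.

For a general admissible $\rho=e^g$, apply this to the normalizations of $e^{g_j}$, where $g_j=\max\{\min\{g,j-\sd(\cdot,x_0)\},-j\}$. These functions $e^{g_j}$ converge boundedly to $\rho$, and
$$\int|\nabla^-g_j|^2e^{g_j}d\mu\le I(\rho)+\rho\big(\{g\ge j-\sd(\cdot,x_0)\}\big)\longrightarrow I(\rho).\qedhere$$
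\end{proof}

We now iterate. Under (i), let $\rho_{n+1}=\Prox^\tau_\Ent(\rho_n)$. Starting from $q_0>1$, define $q_{n+1}$ by requiring that $(p,q)=(q_n,q_{n+1})$ satisfy \eqref{conj}. This relation is an increasing bijection of $(1,\infty)$. We write $R_q(\rho)=q'\log\|\rho\|_q$ for the R\'enyi divergence of order $q$.

\begin{corollary}\label{iter}
We have $\|\rho_n\|_{q_n}\le\|\rho_0\|_{q_0}$ and $q_n-1\ge(1+2\lambda\tau)^n(q_0-1)$. Moreover, for every $q>1$,
$$R_q(\rho_n)\le q\,(1+2\lambda\tau)^{-n}R_q(\rho_0).$$
\end{corollary}

\begin{proof}
The first claims follow from \eqref{nelson}. For the last one, choose $q_0$ so that $q_n=q$. Since $R_q$ is nondecreasing in $q$, we get $R_q(\rho_n)\le q'\log\|\rho_0\|_{q_0}\le q'(q_0-1)R_q(\rho_0)$.
\end{proof}

When $\tau\to0$ and $n\tau\to t$, the number $q_n-1$ tends to Nelson's value $e^{2\lambda t}(q_0-1)$. At fixed $\tau$ the exponents cannot be improved, even if a multiplicative constant is allowed.

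\begin{proposition}\label{sharp}
Let $\mu$ be the Gaussian measure $N(0,\lambda^{-1}\mathrm{Id})$ on $\R^d$, which satisfies (i). For all $\tau>0$, $n\ge1$ and $q_0>1$, there is a datum $\rho_0$ which belongs to $L^r(\mu)$ for every $r<q_0$ and for which $\rho_n\notin L^{q_n}(\mu)$.
\end{proposition}

\begin{proof}
Let $N_q=N(0,q'\lambda^{-1}\mathrm{Id})$. Its pressure is $\lambda|x|^2/2q$ plus a constant, so $N_q\in L^r(\mu)$ exactly when $r<q$. The map $x\mapsto(1+\lambda\tau/q)x$ defines a plan satisfying \eqref{cal}. By \eqref{conj} it sends $N_q$ onto $N_p$. Thus $N_q=\Prox^\tau_\Ent(N_p)$ by Lemma \ref{opt}(c), and $\rho_0=N_{q_0}$ gives $\rho_n=N_{q_n}$.
\end{proof}

\begin{remark}
Theorem \ref{gross} has no counterpart for the linear implicit Euler scheme. If $L$ is the Ornstein-Uhlenbeck operator, $(1-\tau L)^{-1}$ is unbounded from $L^p$ to $L^q$ for all $q>p$, as one sees on the functions $e^{ax}$ with $a\to\infty$.
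\end{remark}

\begin{remark}
The scheme can be hypercontractive even when the continuous flow is not. Assume only Talagrand's inequality $\lambda W_2^2(\sigma,\mu)\le2\Ent(\sigma)$, which is strictly weaker than a logarithmic Sobolev inequality \cite{CG}. Taking $\mu$ as a competitor in \eqref{escort} gives $\Ent(\tilde\nu)\ge(\lambda\tau/q)\Ent(\nu)$. By \eqref{transfer}, if $\lambda\tau>q$ then $\|\Prox^\tau_\Ent\eta\|_q\le\|\eta\|_p$ with $p'=\lambda\tau/(q-1)$, and this $p$ is smaller than $q$. This should be compared with the description of Talagrand's inequality as a logarithmic Sobolev inequality for semiconvex functions \cite{GRS}.
\end{remark}

\section{Sharp $L^p$ and $L^\infty$ estimates for heat and porous medium equations}

\subsection{Comparison with Gaussians}

Taking $p=q$ in Lemma \ref{key} gives a differential inequality in the variable $q$, which obeys a comparison principle. We use the following consequence of the mean value theorem.
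\begin{quote}
$(*)$\quad If $v$ is continuous on $[1,\infty)$, differentiable on $(1,\infty)$, zero at $1$ and positive somewhere, then there is $q>1$ with $v(q)>0$ and $v'(q)>0$.
\end{quote}

Let $N>0$. We assume that every admissible density satisfies
\begin{equation}\label{stam}
I(\rho)\ge\frac N{\omega(\rho)^2},\qquad\text{where}\quad\omega(\rho):=(2\pi e)^{-1/2}e^{-\Ent(\rho)/N}.
\end{equation}
On $\R^N$ this is the sharp Euclidean logarithmic Sobolev inequality. After multiplying $\mu$ by a constant, it holds whenever a Sobolev or Nash inequality of dimension $N$ does \cite[Chapter 6]{BGL}. The $L^p$ norm of the Gaussian of covariance $r^2\mathrm{Id}$ in $\R^N$ is
$$G_p(r)=p^{-N/2p}\,(2\pi r^2)^{-N/2p'},$$
and we set $G_p(0)=+\infty$.

\begin{theorem}\label{gauss}
Assume \eqref{stam}, and let $\rho_{n+1}=\Prox^\tau_\Ent(\rho_n)$. Given $r_0\ge0$, define $r_{n+1}>0$ by $r_{n+1}-\tau/r_{n+1}=r_n$. If $\|\rho_0\|_p\le G_p(r_0)$ for all $p\in(1,\infty)$, then
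$$\|\rho_n\|_p\le G_p(r_n)\qquad\text{for all $n\ge1$ and $p\in(1,\infty]$}.$$
In particular, taking $r_0=0$, every $\rho_0\in\PP$ satisfies
$$\|\rho_n\|_\infty\le(2\pi r_n^2)^{-N/2},\qquad r_n^2\ge\Big(2n-\sum_{k=1}^n\frac1k\Big)\tau .$$
On $\R^N$, equality $\|\rho_n\|_p=G_p(r_n)$ holds for all $n$ and $p$ when $\rho_0$ is the Gaussian of covariance $r_0^2\mathrm{Id}$ (a Dirac mass if $r_0=0$).
\end{theorem}

\begin{proof}
It suffices to treat one step $\rho=\Prox^\tau_\Ent(\eta)$ with $\eta$ bounded. Indeed, if $r_0>0$ boundedness follows from the hypothesis, and if $r_0=0$ we approximate.

Suppose that $v(q)=\log\|\rho\|_q-\log G_q(r_1)$ is positive somewhere, and take $q$ as in $(*)$. By Lemma \ref{key},
$$\Ent(\nu)>q^2\frac d{dq}\log G_q(r_1)=-\frac N2\log\frac{2\pi e\,r_1^2}q,\qquad\text{that is,}\qquad q\,\omega(\nu)^2<r_1^2 .$$
Apply Lemma \ref{KL} to the step \eqref{escort}, with $\Gamma(r)=\sqrt{2\pi eN}\,e^{r/N}$. It gives $\omega(\nu)-\omega(\tilde\nu)\ge\tau/(q\,\omega(\nu))$, and hence
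$$0<\frac{\omega(\tilde\nu)}{\omega(\nu)}\le1-\frac\tau{q\,\omega(\nu)^2}<1-\frac\tau{r_1^2}=\frac{r_0}{r_1}.$$
This is impossible if $r_0=0$. Otherwise $\Ent(\tilde\nu)-\Ent(\nu)>N\log(r_1/r_0)$, and \eqref{transfer} with $p=q$ gives
$$\|\eta\|_q>(r_1/r_0)^{N/q'}\|\rho\|_q>(r_1/r_0)^{N/q'}G_q(r_1)=G_q(r_0).$$
This contradicts the hypothesis. The case $p=\infty$ follows by taking the limit.

For $r_0=0$ we have $r_1^2=\tau$ and $r_k^2-r_{k-1}^2=2\tau-\tau^2/r_k^2$. This gives first $r_k^2\ge k\tau$, and then the stated lower bound. Finally, on $\R^N$ the Gaussian of width $r_{n+1}$ and the map $x\mapsto(1-\tau/r_{n+1}^2)x$ satisfy \eqref{cal}. So this Gaussian is the step from the one of width $r_n$.
\end{proof}

\subsection{Comparison with Barenblatt profiles}

Here $X=\R^d$, $\mu$ is the Lebesgue measure and $m>1$. Put $\beta=d(m-1)+2$ and
$$B_r(x)=r^{-d}\Big(a-\frac{m-1}{2m}\frac{|x|^2}{r^2}\Big)_+^{1/(m-1)},\qquad B_0=\delta_0,$$
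where $a$ is chosen so that the mass is $1$. By convention $\|B_0\|_p=+\infty$ for $p>1$. Given $r_0\ge0$, define $r_{n+1}>0$ by
$$r_{n+1}-\tau r_{n+1}^{1-\beta}=r_n .$$
On its support, the pressure of $B_r$ has gradient $-r^{-\beta}x$. Lemma \ref{opt}(c) then shows that $B_{r_{n+1}}=\Prox^\tau_{\Ent_m}(B_{r_n})$, with optimal map $x\mapsto(r_n/r_{n+1})x$. These discrete solutions are studied in \cite{CC}.

We need the sharp Gagliardo-Nirenberg inequality of \cite{DD}, in the form obtained by optimizing over dilations the entropy-dissipation inequality of \cite{CT,Otto}. It states that for $\ell>1$ and $\alpha=d(\ell-1)$ there is $c_\ell>0$ such that every probability density admissible for $\Ent_\ell$ satisfies
\begin{equation}\label{GN}
\int\Big|\nabla\frac{\ell\,\nu^{\ell-1}}{\ell-1}\Big|^2d\nu\ge c_\ell\,\Ent_\ell(\nu)^{2+2/\alpha},
\end{equation}
with equality for the densities of the form $(A-A'|x|^2)_+^{1/(\ell-1)}$.

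\begin{theorem}\label{baren}
Let $\rho_{n+1}=\Prox^\tau_{\Ent_m}(\rho_n)$ and $P=\{1+j(m-1):j=1,2,\dots\}$. If $\|\rho_0\|_p\le\|B_{r_0}\|_p$ for all $p\in P$, then
$$\|\rho_n\|_p\le\|B_{r_n}\|_p\qquad\text{for all $n\ge1$ and $p\in P\cup\{\infty\}$}.$$
In particular, with $r_0=0$, every $\rho_0\in\PP$ satisfies $\|\rho_n\|_\infty\le a^{1/(m-1)}r_n^{-d}$, with equality for a Dirac mass.
\end{theorem}

\begin{proof}
As before, we treat one step $\rho=\Prox^\tau_{\Ent_m}(\eta)$ with $\eta$ bounded. Let $q\ge1$ and $p=q+m-1$. We prove that
$$\|\rho\|_q\le\|B_{r_1}\|_q\quad\text{and}\quad\|\eta\|_p\le\|B_{r_0}\|_p\qquad\text{imply}\qquad\|\rho\|_p\le\|B_{r_1}\|_p .$$
The theorem follows by induction from $q=1$, and then by letting $p\to\infty$.

Use the notation \eqref{tilt} with an optimal $\gamma$, and set $\ell=p/q$, $\alpha=d(\ell-1)$, $E=\int\rho^p$ and $\kappa=r_0/r_1$. The pressure of $\nu$ for the energy $\Ent_\ell$ equals $(p/m)Z^{1-\ell}$ times the pressure of $\rho$ for $\Ent_m$. By Lemma \ref{opt},
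$$\nu=\Prox^s_{\Ent_\ell}(\tilde\nu),\qquad s=\tau\,\frac mp\,Z^{\ell-1}.$$
Since $\Ent_\ell(\nu)=E/((\ell-1)Z^\ell)$, Lemma \ref{KL} and \eqref{GN} give
\begin{equation}\label{pme}
0<\Big(\frac{\Ent_\ell(\nu)}{\Ent_\ell(\tilde\nu)}\Big)^{1/\alpha}\le1-\frac{c_\ell}\alpha\,s\,\Ent_\ell(\nu)^{1+2/\alpha}=1-C\tau\,E^{1+2/\alpha}Z^{-1-2\ell/\alpha},
\end{equation}
where $C>0$ depends only on $d,m,q$.

When $\rho=B_{r_1}$, the right-hand side of \eqref{pme} equals $\kappa$. Indeed $\nu$ is then extremal in \eqref{GN}, and its pressure $g$ has gradient $-(1-\kappa)x/s$ on its support. Therefore
$$c_\ell\,\Ent_\ell(\nu)^{2+2/\alpha}=\int|\nabla g|^2d\nu=-\frac{1-\kappa}s\int x\cdot\nabla\nu^\ell\,dx=\frac{1-\kappa}s\,\alpha\,\Ent_\ell(\nu).$$

Now suppose that $\|\rho\|_q\le\|B_{r_1}\|_q$ but $\|\rho\|_p>\|B_{r_1}\|_p$. The right-hand side of \eqref{pme} is then smaller than $\kappa$. This is impossible if $\kappa=0$, and otherwise it gives
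\begin{equation}\label{pme2}
\|\tilde\nu\|_\ell>\kappa^{-d(m-1)/p}\,\|\nu\|_\ell .
\end{equation}
For $\psi\ge0$, apply H\"older's inequality first with respect to $\gamma$ and then with respect to $dx$. Since $\ell'=p/(m-1)$,
$$Z\int\psi\,d\tilde\nu=\int\rho(x)^{q-1}\psi(y)\,d\gamma\le E^{\frac{q-1}{p-1}}\Big(\int\psi^{\frac{p-1}{m-1}}d\eta\Big)^{\frac{m-1}{p-1}}\le E^{\frac{q-1}{p-1}}\,\|\eta\|_p^{\frac{m-1}{p-1}}\,\|\psi\|_{\ell'} .$$
As $Z\|\nu\|_\ell=\|\rho\|_p^q$, duality yields
$$\frac{\|\tilde\nu\|_\ell}{\|\nu\|_\ell}\le\Big(\frac{\|\eta\|_p}{\|\rho\|_p}\Big)^{\frac{m-1}{p-1}}.$$
With \eqref{pme2} we obtain $\|\eta\|_p>\kappa^{-d/p'}\|\rho\|_p>\kappa^{-d/p'}\|B_{r_1}\|_p=\|B_{r_0}\|_p$, a contradiction.
\end{proof}

\begin{remark}
For $r_0=0$ one has $r_n^\beta\ge n\tau$ and $r_n^\beta/(n\tau)\to\beta$ as $n\to\infty$. In the limit we recover the best constant of the continuous smoothing effect \cite{Vaz}. We do not know whether Theorem \ref{baren} holds for finite exponents outside $P$.
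\end{remark}

\section{Critical drifts and the Keller-Segel case}

In this section $\Omega\subset\R^d$ is a bounded Lipschitz domain and $X=\overline\Omega$ carries the Euclidean distance. Densities, norms, $\Ent$ and $I$ refer to the Lebesgue measure. A step for $\Ent(\rho)+\int V d\rho$ is a step for the entropy relative to $e^{-V}dx$, so Lemma \ref{opt} applies to it with $g=\log\rho+V$.

\begin{proposition}\label{drift}
Let $\rho_0$ be any probability on $\overline\Omega$. For $n\ge1$ and $n\tau\le1$, let $\rho_n$ be the step from $\rho_{n-1}$ for the energy $\Ent(\rho)+\int V_n\,d\rho$, where
$$\Lip(V_n)^2\le a_n+\frac b{n\tau},\qquad a_n,b\ge0 .$$
Set $S_n=\tau\sum_{k=1}^na_k$. There is $C=C(\Omega,b)$ such that
$$\|\rho_n\|_q\le e^{2qS_n}\Big(\frac C{n\tau}\Big)^{d/2q'}\qquad\text{for all }1<q<\infty .$$
If all the $a_k$ vanish, then $\|\rho_n\|_\infty\le(C/n\tau)^{d/2}$.
\end{proposition}

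\begin{proof}
Consider a step from $\eta$ to $\rho$, with an $L$-Lipschitz potential $V$. Use $|V(x)-V(z)|\le L|x-y|+L|z-y|$ and Young's inequality in \eqref{cal}. This gives
$$\log\rho(z)\ge\log\rho(x)-\tau L^2-|z-y|^2/\tau .$$
Exponentiating and integrating in $z$, and using $|\Omega\cap B(y,\sqrt\tau)|\ge c\tau^{d/2}$, we find
\begin{equation}\label{first}
\|\rho\|_\infty\le C_\Omega\,\tau^{-d/2}e^{\tau L^2}.
\end{equation}
In particular all the $\rho_n$ with $n\ge1$ are bounded.

Suppose now that $\eta$ is bounded, and define $\nu,\tilde\nu$ by \eqref{tilt}. Multiplying \eqref{cal} by $q$ shows that $\nu$ is the step of length $s=\tau/q$ from $\tilde\nu$, for the potential $qV$. Put $\xi=W_2(\nu,\tilde\nu)/s$. Lemma \ref{opt}(b) gives $\sqrt{I(\nu)}\le\xi+qL$. Taking $\tilde\nu$ as a competitor,
$$\Ent(\tilde\nu)-\Ent(\nu)\ge s\Big(\frac{\xi^2}2-qL\xi\Big)\ge s\Big(\frac{\xi^2}4-q^2L^2\Big)\ge s\Big(\frac{I(\nu)}8-2q^2L^2\Big).$$
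By the Jensen and Gagliardo-Nirenberg inequalities, $e^{2\Ent(\nu)/d}\le\int\nu^{1+2/d}\le C_\Omega(1+I(\nu))$. Let $u_n(q)=\log\|\rho_n\|_q$. For $n\ge1$ and some $c=c(\Omega)>0$, Lemma \ref{key} with $p=q$ now gives
\begin{equation}\label{ode}
u_n-u_{n+1}\ge\frac\tau{qq'}\Big(c\,e^{2q^2u_{n+1}'/d}-1-2q^2\Lip(V_{n+1})^2\Big).
\end{equation}

We claim that, for $A=A(\Omega,b)\ge1$ large enough,
$$u_n(q)\le\bar u_n(q):=\frac d{2q'}\log\frac A{n\tau}+d\Big(1-\frac{1+\log q}q\Big)+2(q-1)S_n .$$
For $n=1$ this follows from \eqref{first} and $u_1\le\frac1{q'}\log\|\rho_1\|_\infty$. Suppose that the claim holds for $n$ and fails for $n+1$. Take $q$ as in $(*)$ for $v=u_{n+1}-\bar u_{n+1}$. Then
$$q^2u_{n+1}'>q^2\bar u_{n+1}'\ge\frac d2\log\frac{Aq^2}{(n+1)\tau}.$$
Insert this into \eqref{ode} and use $u_{n+1}>\bar u_{n+1}$. The terms containing $a_{n+1}$ cancel, because $q/q'=q-1$, and what remains is
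$$q'(u_n-\bar u_n)>\frac{q\,(cA-2b)}{n+1}-\frac\tau q-\frac d2\log\Big(1+\frac1n\Big)\ge\frac{cA-2b-1-d}{n+1}\ge0,$$
provided $cA\ge2b+1+d$. Here we used $(n+1)\tau\le1$. This contradiction proves the claim. The middle term of $\bar u_n$ is at most $d/q'$, so the proposition follows with $C=e^2A$.
\end{proof}

We turn to the model of \cite{DMS}. Let $d=2$, let $h[\rho]$ solve $-\Delta h=\rho$ in $\Omega$ with $h=0$ on $\partial\Omega$, and set
$$\F(\rho)=\Ent(\rho)-\frac\chi2\int h[\rho]\,d\rho,\qquad0<\chi<8\pi,$$
with $\F=+\infty$ when $\Ent=+\infty$. By the logarithmic Hardy-Littlewood-Sobolev inequality, $\F$ is bounded below, $\Ent\le C_1+C_2\F$, and each JKO step has at least one minimizer \cite{BCC,DMS}.

\begin{theorem}\label{KS}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with a uniform exterior ball condition, for instance a convex or a $C^{1,1}$ domain. Let $\tau\le1$ and $\F(\rho_0)\le e_0$. Then every JKO sequence for $\F$ starting from $\rho_0$ satisfies
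$$\|\rho_n\|_\infty\le C\Big(1+\frac1{n\tau}\Big)\qquad\text{for all }n\ge1,$$
where $C$ depends only on $\Omega$, $\chi$ and $e_0$.
\end{theorem}

\begin{proof}
Put $w_n=W_2(\rho_n,\rho_{n-1})$. Minimality gives $\F(\rho_n)\le e_0$ and $\sum_nw_n^2/\tau\le C$. Hence $\int\rho_n|\log\rho_n|\le C$.

\emph{Freezing the potential.} The Green function $K$ of $\Omega$ has a logarithmic singularity, so the entropy bound makes $V_n=-\chi h[\rho_n]$ bounded. The interaction term of $\F$ is a concave quadratic form, and therefore lies below its tangent at $\rho_n$. It follows that $\rho_n$ is also the step from $\rho_{n-1}$ for $\Ent(\rho)+\int V_n\,d\rho$. Exponentiating \eqref{cal} and integrating in $z$ shows that $\rho_n$ is bounded.

\emph{The Lipschitz constant of the potential.} For bounded $\rho$ we have
\begin{equation}\label{lip}
\Lip(h[\rho])\le C\Lambda(\rho),\qquad\Lambda(\rho):=\sup_{x\in\R^2}\int\frac{\rho(y)}{|x-y|}\,dy .
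\end{equation}
To see this, compare $K$ with the Green function of the complement of an exterior disc. This gives $K(x,y)\le C\operatorname{dist}(x,\partial\Omega)/|x-y|$, and so $h\le C\Lambda\operatorname{dist}(\cdot,\partial\Omega)$. Extend $h$ by zero and fix a vector $e$. Then $|h(\cdot+e)-h|\le C\Lambda|e|$ outside $D=\Omega\cap(\Omega-e)$. In $D$, the function $h(\cdot+e)-h$ differs by a harmonic function from the same increment of the logarithmic potential of $\rho$, which is $\Lambda$-Lipschitz. The maximum principle gives \eqref{lip}.

\emph{A bound in $L^2_tL^\infty_x$.} Let $L_n=\Lip(V_n)$, which is finite by \eqref{lip}. Hardy's inequality $\int_{\R^2}|u|/|y|\le\int_{\R^2}|\nabla u|$ and extension give $\Lambda(u)\le C\|u\|_{W^{1,1}(\Omega)}$ for $u\ge0$. Splitting $\rho_n$ at a height $k\ge2$, we get
$$L_n\le Ck+C\int_{\{\rho_n>k\}}|\nabla\rho_n|\,dx\le Ck+\frac C{\sqrt{\log k}}\sqrt{I(\rho_n)} .$$
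By Lemma \ref{opt}(b), $\sqrt{I(\rho_n)}\le w_n/\tau+L_n$. Fixing $k$ large, we obtain $L_n\le C(1+w_n/\tau)$. Therefore $\tau\sum_{n\tau\le1}L_n^2\le C$.

\emph{Conclusion.} Proposition \ref{drift} with $a_n=L_n^2$ and $b=0$ gives $\|\rho_n\|_3\le C(n\tau)^{-2/3}$ for $n\tau\le1$. Splitting the integral in \eqref{lip} at $|x-y|=\|\rho\|_3^{-3/4}$ shows that $\Lambda(\rho)\le C\|\rho\|_3^{3/4}$ for probability densities. Hence $L_n^2\le C/(n\tau)$. A second application of the proposition, now with $a_n=0$, gives $\|\rho_n\|_\infty\le C/(n\tau)$ for $n\tau\le1$. If $n\tau>1$, we restart from $\rho_{n-j}$ with $j=\lfloor1/\tau\rfloor$, which is allowed because $\F(\rho_{n-j})\le e_0$.
\end{proof}

\begin{remark}
The $L^\infty$ bound of \cite[Theorem 4.3]{DMS} needs a convex domain and a bounded datum, concerns a selected sequence of minimizers, and grows linearly in time. Theorem \ref{KS} removes these restrictions. It provides, at positive times, the $L^r$ bounds which are assumed in the Sobolev estimate for Keller-Segel in that paper.
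\end{remark}

\end{document}
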